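\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frk}{{\mathfrak k}}
\newcommand{\frl}{{\mathfrak l}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\DeclareMathOperator{\trace}{trace}
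\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Dicyclic ternary algebras with an even unit]{Dicyclic ternary algebras with an even unit and Jordan algebras of degree three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elduque and Okubo proved that the Lie algebra of a dicyclic ternary algebra is $BC_1$-graded of type $C_1$ if some even element satisfies three conditions. It is shown that the second condition is always superfluous, and that for simple algebras the first one alone suffices. The simple algebras in which this element does not itself provide the grading subalgebra are classified in terms of Jordan algebras of degree $3$ and $4$. The dimension is arbitrary, and so is the ground field, of characteristic $\ne 2,3$.
\end{abstract}

\maketitle

\section{Introduction}

Dicyclic ternary algebras were introduced by Elduque and Okubo \cite{EO} as the coordinate algebras of the Lie algebras on which the dicyclic group of order $12$ acts by automorphisms. Such an algebra $A=A_0\oplus A_1$ is $\bZ_2$-graded and has an attached Lie algebra $\frg(A)$. By \cite[Theorem 6.6]{EO}, if there is a nonzero $e\in A_0$ such that
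\begin{description}
\item[(U1)] $\{e,e,a\}=-2a$ for any $a\in A_0$,
\item[(U2)] $\{e,e,x\}=x$ for any $x\in A_1$,
\item[(U3)] $\{x,e,e\}=0$ for any $x\in A_1$,
\end{description}
then $\frg(A)$ is $BC_1$-graded of type $C_1$. This means that it is a sum of trivial, natural and adjoint modules for a subalgebra isomorphic to $\frsl_2$, the \emph{grading subalgebra}. In that theorem the grading subalgebra is a copy $\frs(e)$ of $\frsl_2$ determined by $e$.

A nonzero $e\in A_0$ satisfying just \textbf{(U1)} will be called an \emph{even unit}. The goal here is to find out what this condition alone implies. The answer is as follows.
\begin{itemize}
\item Condition \textbf{(U2)} can be deleted from the theorem, for any $A$ (Theorem \ref{th:noU2}).
\item If $A$ is simple and has an even unit, then $\frg(A)$ is $BC_1$-graded of type $C_1$ (Corollary \ref{co:BC1}).
\item In this situation either $\frs(e)$ is a grading subalgebra, or $(A,e)$ belongs to one of three explicit families, built from Jordan algebras of degree $3$ or $4$ (Theorem \ref{th:main}).
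\end{itemize}
In the second statement simplicity cannot be dropped, and \textbf{(U1)} cannot be relaxed to $\{e,e,e\}=-2e$ (Remark \ref{re:sharp}).

\smallskip

Since \cite{EO}, these $BC_1$-gradings have been studied as \emph{short $SL_2$-structures} \cite{Sta,BCCE,CE}. In those works the highest weights are assumed to be at most $2$. The main task below is to bound the weights, and then to deal with the weights $3$ and $4$. The Lie algebras that turn up are known ones. In degree $3$ they come from the Tits construction \cite{Tits} (see \cite{DMW} for a version over rings, and \cite{DMS} for related recognition theorems that start from a subalgebra of rank $2$). In degree $4$ they go back to Allison and Faulkner \cite{AF} and, over the complex numbers and in the form used here, to Achab \cite{Ach}. For finite-dimensional complex simple Lie algebras, the $\frsl_2$-triples with largest weight $3$ are known from the tables of nilpotent orbits (see \cite{Pan}). We follow Zel'manov \cite{Zel} in studying a finite grading through its extreme components, but his classification, which excludes small characteristics, is not used, and neither is any other classification of Lie algebras.

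\smallskip

Section \ref{se:units} removes \textbf{(U2)} and bounds the weights of $\frs(e)$. The Lie algebras attached to Jordan algebras of degree $3$ and $4$ are constructed in Section \ref{se:models} and characterized in Section \ref{se:simpleLie}. Section \ref{se:main} contains the classification of the simple dicyclic ternary algebras mentioned above, and Section \ref{se:closed} lists its ingredients over algebraically closed fields.

\smallskip

The ground field $\bF$ has characteristic $\ne2,3$, and no algebra is assumed to be finite-dimensional. Since $\bF$ has at least five elements, identities of degree at most $4$ in each variable can be linearized.

\section{Even units}\label{se:units}

Let $\{E,H,F\}$ be the standard basis of $\frsl_2$, and let $V(m)$ be the $m$th symmetric power of the natural module. It is absolutely irreducible for $m\le4$. A module is said to have \emph{height} $n\le 4$ if it is a direct sum of copies of $V(0),\dots,V(n)$, and $V(n)$ does occur. In a Lie algebra, $Xv$ will often stand for $[X,v]$. In the enveloping algebra $\cU=\cU(\frsl_2)$ we have
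\begin{gather}
[E^m,F]=mE^{m-1}(H+m-1),\label{eq:EmF}\\
E^mF^m\equiv m!\,H(H-1)\cdots(H-m+1)\pmod{F\cU E}.\label{eq:EmFm}
\end{gather}
The first lemma is a variant of a result of Jacobson \cite{Jac58}.

\begin{lemma}\label{le:sl2}
Let $m\le4$, and let $M$ be an $\frsl_2$-module on which $E^{m+1}=F^{m+1}=0$. If $m=4$, assume also $E^4(H+4)=F^4(H-4)=0$. Then $M$ has height at most $m$.
\end{lemma}
\begin{proof}
By \eqref{eq:EmF}, $E^m(H+m)=F^m(H-m)=0$ in all cases. Thus $E^mM$ generates a sum $M'$ of copies of $V(m)$. The submodule $M''=\{v: E^mF^jv=0\text{ for all }j\}$ meets $M'$ trivially, and it contains
\[
v-(m!)^{-2}\textstyle\sum_{j=0}^mF^{m-j}E^mF^jv
\]
for any $v$. Hence $M=M'\oplus M''$. On $M''$ we have $E^m=0$, and also $F^m=0$, since any $u\in F^mM''$ satisfies $(m!)^2u=F^mE^mu$. Now use induction.
\end{proof}

A module $M$ of height at most $4$ is naturally a module for the group $SL_2$. So it has a $\bZ$-grading $M=\bigoplus M_i$ by weights, to which the word \emph{degree} will refer. The matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ acts by an operator $\theta_0$ with $\theta_0(M_i)=M_{-i}$ and $\theta_0^2=(-1)^i$ on $M_i$. By density, $\theta_0$ and the projections onto the $M_i$ are given by elements of $\cU$, of degree $0$ in the case of the projections.

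\begin{lemma}\label{le:SL2}
If $\frsl_2$ acts by derivations on an algebra, with height at most $4$, then $SL_2$ acts by automorphisms.
\end{lemma}
\begin{proof}
It is enough to see that, for $a,b,c\le 4$, the $SL_2$-module of $\frsl_2$-invariant trilinear forms on $V(a)\times V(b)\times V(c)$ has no weight $m\ne0$. The $\frsl_2$-module $V(a)\otimes V(b)$ is generated by a vector of degree $a-b$, and also by one of degree $b-a$. Hence $|m\pm(a-b)|\le c$, so that $|m|\le4$. But $m$ vanishes in $\bF$.
\end{proof}

By a \emph{dicyclic Lie algebra} we mean a $\bZ_3$-graded Lie algebra $\frg=\frg_{[0]}\oplus\frg_{[1]}\oplus\frg_{[2]}$ with an automorphism $\theta$ such that $\theta^4=1$ and $\theta(\frg_{[i]})=\frg_{[-i]}$. If $\bF$ contains the cubic roots of $1$, this amounts to an action of the dicyclic group. The space $A=\frg_{[1]}$, with
\[
\bar x=\theta^2(x),\qquad x*y=\theta^{-1}([x,y]),\qquad \{x,y,z\}=[[x,\theta(y)],z],
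\]
is a \emph{dicyclic ternary algebra}, and all of them are obtained in this way \cite[Theorems 5.1 and 5.3]{EO}. The eigenspaces of $x\mapsto\bar x$ for $1$ and $-1$ are $A_0$ and $A_1$. Among the dicyclic Lie algebras that give $A$, the algebra $\frg(A)$ is the one in which $\frg_{[0]}=[A,\theta(A)]$ and $\frg_{[0]}$ acts faithfully on $A\oplus\theta(A)$. (Thus the operators $\tau(x,y)$ of \cite{EO} are understood to act on both copies of $A$.)

The automorphism $\theta^2$ gives a $\bZ_2$-grading $\frg=\frg\subo\oplus\frg\subuno$. Together with the $\bZ_3$-grading it gives a grading $\frg=\bigoplus_{k\in\bZ_6}\frg^k$, with $\frg^{-2}=A_0$ and $\frg^1=A_1$.

For the rest of this section $\frg$ is a dicyclic Lie algebra and $e$ is an even unit of $A$. The elements
\[
F=e,\qquad E=-\theta(e),\qquad H=[E,F]
\]
form a standard basis of a subalgebra $\frs(e)\cong\frsl_2$, and $\theta(E)=-F$.

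\begin{lemma}\label{le:even}
$H$ acts on $\frg^{-2}$, $\frg^0$, $\frg^2$ as $-2$, $0$, $2$ respectively, and $\frg\subo$ is a sum of copies of $V(0)$ and $V(2)$.
\end{lemma}
\begin{proof}
For $\frg^{\pm2}$ use \textbf{(U1)} and $\theta$. Since $4\ne-2$, these two subspaces are abelian. So for $d\in\frg^0$ we have $EFEd=2Ed$, $FEFd=2Fd$ and $FHd=0$. Therefore $E$ and $F$ annihilate $d-\frac12FEd$, and $Hd=\frac12HFEd=0$. Lemma \ref{le:sl2} gives the rest.
\end{proof}

\begin{theorem}\label{th:noU2}
If $e$ satisfies \textup{\textbf{(U1)}} and \textup{\textbf{(U3)}}, then $\frg(A)$ is $BC_1$-graded of type $C_1$, with grading subalgebra $\frs(e)$.
\end{theorem}
\begin{proof}
Condition \textbf{(U3)} says that $FE=0$ on $\frg^1$. Hence $EF=H$ on $\frg^1$ and, applying $\theta$, $EF=0$ on $\frg^{-1}$. For $x\in\frg^1$ we get $0=EF^2x=2F(H-1)x$, so $H(H-1)=0$ on $\frg^1$. Let $x\in\frg^1$ be an eigenvector of $H$ and put $y=Ex$. Then $Fy=0$ and $Hy=\lambda y$, with $\lambda=2$ or $3$. As $Ey\in\frg^{-1}$, we have $0=EFEy=-\lambda Ey$. Thus $Ey=Fy=0$, so $Hy=0$ and $y=0$. Therefore $E\frg^1=0$, and hence $E^3=0$ on $\frg$. Likewise $F^3=0$, and Lemma \ref{le:sl2} applies.
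\end{proof}

\begin{theorem}\label{th:four}
If the even unit $e$ lies in $[\frg\subuno,\frg\subuno]$, then $\frg$ has height at most $4$ as a module for $\frs(e)$.
\end{theorem}
\begin{proof}
Write $M=\frg\subuno$, so that $E\in[M,M]$. Let $i,j,k\in\bZ_6$ be odd, with $i+j=2$. Since $\frg^2$ is abelian, we may consider on $\frg^i\times\frg^j\times\frg^k$ the map
\[
T(x,y,z)=E^3[[x,y],z]=[[x,y],E^3z].
\]
Let $h_r$ act on trilinear maps by applying $H$ to the $r$th argument. Let $w,w'\in\{0,\pm2\}$ represent $i+k$ and $j+k$. Lemma \ref{le:even} gives $(h_1+h_2-2)T=0$. The Jacobi identity, applied to the two expressions for $T$, gives
\begin{gather*}
(h_1+h_3-w)(h_2+h_3-w')T=0,\\
(h_1+h_3+6-w)(h_2+h_3+6-w')T=0.
\end{gather*}
Subtracting, we obtain $\bigl(h_3+4-\frac12(w+w')\bigr)T=0$. For $k=5$ we always have $w+w'=0$. As $E$ is a sum of brackets $[x,y]$ of the kind considered,
\begin{equation}\label{eq:E4}
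E^4\textstyle\prod_{r=2}^6(H+r)=0\ \text{ on }\frg,\qquad E^4(H+4)=0\ \text{ on }\frg^5.
\end{equation}

If $E^mq(H)=0$ for a polynomial $q$, then $[E^m,F]q(H)q(H-2)=0$. So by \eqref{eq:EmF}, $H$ is annihilated by a nonzero polynomial that splits over $\bF$. Its generalized eigenspaces refine the $\bZ_6$-grading to a grading by $\Gamma=\bF\times\bZ_6$. In this proof an integer $m$ stands for $(m,m)\in\Gamma$, $\varepsilon=(0,3)$ is the element of order two, and $M_\lambda$ is the component of $M$ for $\lambda\in\Gamma$. The even part is supported on $\{0,\pm2\}$, and the order of $2\in\Gamma$ is at least $15$.

Put $P_\lambda=[M_\lambda,M_{2-\lambda}]=P_{2-\lambda}$, so that $E\in\sum P_\lambda$. By the Jacobi identity, $P_\lambda M_\mu=0$ unless $\mu$ lies in
\[
\{-\lambda-2,-\lambda,-\lambda+2\}\cup\{\lambda-4,\lambda-2,\lambda\}.
\]
If $P_\lambda E^3M_\mu\ne0$, then this set contains $\mu,\mu+2,\mu+4,\mu+6$, because $P_\lambda$ commutes with $E$. This forces $2\lambda-2\in\{\pm2,\pm4,\pm6\}$. Up to replacing $\lambda$ by $2-\lambda$, the possibilities are
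\begin{equation}\label{eq:cases}
\begin{aligned}
\lambda&=2+\varepsilon,&\quad&\mu=-4+\varepsilon;\\
\lambda&=3,&&\mu\in\{-5,-3\};\\
\lambda&=4+\varepsilon,&&\mu\in\{-6+\varepsilon,-4+\varepsilon,-2+\varepsilon\}.
\end{aligned}
\end{equation}
In particular $E^4M_1=0$, and so $F^4M_{-1}=0$. The only eigenvalue of $H(H-1)(H-2)(H-3)$ on $M_{-1}$ and on $M_{4+\varepsilon}$ is $24$. Hence \eqref{eq:EmFm} gives
\[
M_{-1}=FM_1,\qquad M_{4+\varepsilon}=E^4M_{-4+\varepsilon}+FM_{6+\varepsilon}.
\]
Since $[M_3,M_1]=0=[M_{6+\varepsilon},M_{-2+\varepsilon}]$, it follows that $P_3\subseteq P_1$ and that $[FM_{6+\varepsilon},M_{-2+\varepsilon}]\subseteq P_{6+\varepsilon}$. For $x\in M_{-4+\varepsilon}$ and $y\in M_{-2+\varepsilon}$ put $b_r=[E^rx,E^{4-r}y]$. From $[x,y]=0=[x,Ey]$ we get
\[
b_0+4b_1+6b_2+4b_3+b_4=0=b_0+3b_1+3b_2+b_3.
\]
Now $b_0,b_2,b_3\in P_{2+\varepsilon}+P_{6+\varepsilon}$, so $b_4$ lies there too. Thus $P_{4+\varepsilon}\subseteq P_{2+\varepsilon}+P_{6+\varepsilon}$.

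Therefore $P_3$ and $P_{4+\varepsilon}$ are not needed to express $E$, and \eqref{eq:cases} shows that $E^4M_\mu=0$ unless $\mu=-4+\varepsilon$. So $E^4$ vanishes on $\frg^k$ for $k\ne5$. Hence $E^5=0$ and, by \eqref{eq:E4}, $E^4(H+4)=0$ on $\frg$. Apply $\theta$ and Lemma \ref{le:sl2}.
\end{proof}

\section{Lie algebras attached to Jordan algebras\\ of degree three and four}\label{se:models}

In this section $n$ is $3$ or $4$, and the ground field is an extension $\bK$ of $\bF$.

Let $J$ be a unital Jordan algebra and put $D_{a,b}(c)=a(bc)-b(ac)$. The Tits-Kantor-Koecher algebra of $J$ is $\frk=\frk(J)=(\frsl_2\otimes J)\oplus D_{J,J}$, where
\begin{equation}\label{eq:TKK}
[f\otimes a,g\otimes b]=[f,g]\otimes ab+2\trace(fg)D_{a,b}.
\end{equation}
We write $E_a=E\otimes a$, $E=E_1$, and so on, so that $\frk=F_J\oplus\frk_0\oplus E_J$.

A linear form $t$ on $J$ is \emph{associative} if $t((ab)c)=t(a(bc))$. Equivalently, there is a character $\chi_t$ of $\frk_0$ with $\chi_t([E_a,F_b])=t(ab)$. For $k\le n$ define $\sigma_k(a)$ by Newton's formulas
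\[
\sigma_0(a)=1,\qquad k\sigma_k(a)=\textstyle\sum_{j=1}^k(-1)^{j-1}\sigma_{k-j}(a)t(a^j),
\]
and put $r(a)=\sum_{j=1}^n(-1)^{j-1}\sigma_{n-j}(a)a^j$. Note that $t(r(a))=n\sigma_n(a)$, and that $r(1)=1$ if $t(1)=n$.

\begin{definition}
The pair $(J,t)$ is a \emph{Jordan algebra of degree $n$} if $t$ is associative, $t(1)=n$, the bilinear form $t(ab)$ is nondegenerate, and the Cayley-Hamilton equation $r(a)=\sigma_n(a)1$ holds for any $a\in J$.
\end{definition}

\begin{lemma}\label{le:CH}
Let $t$ be associative, and let $z$ be a vector in a $\frk$-module such that $E_Jz=0$ and $\frk_0$ acts on $z$ by $\chi_t$. Then
\[
E^{n-1}F_a^nz=n!\,(n-1)!\,F_{r(a)}z.
\]
\end{lemma}
\begin{proof}
Put $f_j=F_{a^j}$ and $p_j=t(a^j)$. On polynomials in the $f_j$ applied to $z$, the element $E$ acts as $\sum_jp_j\partial_j-\sum_{i,j}f_{i+j}\partial_i\partial_j$. This gives
\begin{gather*}
E^2f_1^3=12(\sigma_2f_1-\sigma_1f_2+f_3),\qquad Ef_1^4=4p_1f_1^3-12f_1^2f_2,\\
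E^2(f_1^2f_2)=4(p_1p_2-p_3)f_1+(2p_1^2-6p_2)f_2-8p_1f_3+12f_4,
\end{gather*}
and hence $E^3f_1^4=144(\sigma_3f_1-\sigma_2f_2+\sigma_1f_3-f_4)$.
\end{proof}

Let now $(J,t)$ have degree $n$. Grade the module freely generated by a vector $z$ as above by giving $z$ degree $n$. Let $Z$ be its quotient by the largest graded submodule not containing $z$. Any nonzero vector of $Z$ is taken to $z$ by some element of $\cU(E_J)$, so $Z$ is irreducible. Put $z'=F^nz$.

\begin{lemma}\label{le:Z}
We have $Z_{-n}=\bK z'\ne0$ and $F_Jz'=0$, and the $\frk$-module $Z\otimes Z$ is generated by $z\otimes z'$. There are invariant bilinear maps $(.\vert.):Z\times Z\to\bK$ and $\beta:Z\times Z\to\frk$ with $(z\vert z')=1$ and $\beta(z,z')=\frac12H$. They satisfy $(v\vert u)=(-1)^n(u\vert v)$ and $\beta(v,u)=(-1)^{n+1}\beta(u,v)$.
\end{lemma}
\begin{proof}
Let $Y$ be the span of the vectors $F_a^nz-\sigma_n(a)z'$. Then $Z_{-n}=Y+\bK z'$, $E^{n-1}Y=0$ by Lemma \ref{le:CH}, and $E^nz'=(n!)^2z$. So $Y$ is the kernel of $E^n$ on $Z_{-n}$. It is $\frk_0$-invariant, because $[d,E^n]=n[d,E]E^{n-1}$ for $d\in\frk_0$. Applying the elements $H_a$ repeatedly, we see that $E^n$ generates the $n$th symmetric power of $E_J$ as a $\frk_0$-module. Hence any product of $n$ elements of $E_J$ annihilates $Y$, and $Y=0$.

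The vector $u=nF_bz-t(b)Fz$ satisfies $Eu=0$ and $Hu=(n-2)u$. So $E^{n-1}F^{n-1}u=0$, whence $F^{n-1}u=0$. It follows that $H_bz'=-t(b)z'$ and that $E_bFz'=-(n+1)F^{n-1}u=0$ for any $b$. Thus $Fz'=0$, and $F_bz'=\frac12[F,H_b]z'=0$. Therefore $Z=\cU(E_J)z'=\cU(F_J)z$, and $z\otimes z'$ generates $Z\otimes Z$.

In the graded dual of $Z$, the vectors annihilated by $E_J$ form the line dual to $z'$, on which $\frk_0$ acts by $\chi_t$. This line generates a copy of $Z$, and this gives the form $(.\vert.)$. Next, $\frk$ has a nondegenerate invariant symmetric form $\kappa$, for which $\frsl_2\otimes J$ and $D_{J,J}$ are orthogonal and
\[
\kappa(f\otimes a,g\otimes b)=\trace(fg)t(ab),\qquad \kappa(D,D_{a,b})=\tfrac12t(D(a)b).
\]
The invariant map $Z\otimes Z\to\frk^*$ sending $u\otimes v$ to $X\mapsto(Xu\vert v)$ takes the generator $z\otimes z'$ to $\kappa(\frac12H,.)$. So we may define $\beta$ by $\kappa(\beta(u,v),X)=(Xu\vert v)$. The symmetries follow from $(z'\vert z)=(-1)^n$.
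\end{proof}

Let $W$ be a two-dimensional space with a nonzero alternating form $(.\vert.)$, and put $\gamma_{x,y}=(x\vert.)y+(y\vert.)x\in\frsl(W)$. Let $0\ne\mu\in\bK$. Define $\bZ_2$-graded anticommutative algebras
\[
\cL_3(J,t)=\bigl(\frk\oplus\frsl(W)\bigr)\oplus(Z\otimes W),\qquad \cL_4(J,t,\mu)=\frk\oplus Z.
\]
The even part is a subalgebra acting naturally on the odd part, and the brackets of odd elements are, respectively,
\[
[u\otimes x,v\otimes y]=(x\vert y)\beta(u,v)-\tfrac12(u\vert v)\gamma_{x,y},\qquad [u,v]=\mu\beta(u,v).
\]
The triple $(E,H,F)$ of $\frk$ is their \emph{standard triple}. Relative to it they have height $3$ and $4$.

\begin{lemma}\label{le:gradedsimple}
Let $\cL$ be a $\bZ_2$-graded Lie algebra with no proper nonzero graded ideals. Assume that, relative to an $\frsl_2$-triple in $\cL\subo$, the height of $\cL$ is $n\ge3$ and that of $\cL\subo$ is $2$. Then $\cL$ is simple.
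\end{lemma}
\begin{proof}
Otherwise $\cL=I\oplus\pi(I)$ for an ideal $I$, where $\pi$ is the parity automorphism. But $\pi=-1$ on $\cL_n$, so $I_n=\pi(I_n)=0$ and $\cL_n=0$.
\end{proof}

\begin{proposition}\label{pr:models}
$\cL_3(J,t)$ and $\cL_4(J,t,\mu)$ are central simple Lie algebras.
\end{proposition}
\begin{proof}
Let $M$ be the odd part. The Jacobi identity has to be checked for three odd elements $X,Y,m$. By invariance and Lemma \ref{le:Z} we may take $X\in M_n$ and $Y\in M_{-n}$. Using $\theta_0$, we may take $m\in M_j$ with $j\ge0$.

For $n=4$ let $X=z$ and $Y=z'$. The case $m=z$ is trivial, and for $m\in M_0$ all three terms vanish. For $m=F_az$ we have $[[X,Y],m]=\mu m$, $[Y,m]=-\mu F_a$ and $[m,X]=0$, as required.

For $n=3$ let $X=z\otimes x$ and $Y=z'\otimes y$, so $[X,Y]=\frac12\bigl((x\vert y)H-\gamma_{x,y}\bigr)$. Since $(x\vert y)w+(y\vert w)x+(w\vert x)y=0$, we get
\[
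[[X,Y],z\otimes w]=z\otimes\bigl((x\vert y)w+(w\vert y)x\bigr).
\]
This is symmetric in $x,w$, which settles $j=3$. For $m=F_az\otimes w$ we get $[[X,Y],m]=(w\vert y)F_az\otimes x$, $[Y,m]=-(w\vert y)F_a$ and $[m,X]=0$, which settles $j=1$.

The ideal $\beta(Z,Z)$ of $\frk$ contains $H$, so it equals $\frk$. Hence $\frk$ acts faithfully on $Z$, by the definition of $\beta$. Thus the even part is $[M,M]$, and it acts faithfully and irreducibly on $M$. Lemma \ref{le:gradedsimple} now gives simplicity. The centroid acts by scalars on $M_n$, so it is $\bK$.
\end{proof}

\begin{definition}
A triple $\frs'=(E',H',F')$ in $D_{J,J}$ is \emph{admissible} if it satisfies the relations of $\frsl_2$ and $E'^2=F'^2=0$ on $J$. The zero triple is allowed. Denote by $\cL_3(J,t,\frs')$ the algebra $\cL_3(J,t)$ endowed with the triple $(E+E',H+H',F+F')$.
\end{definition}

The height of $\cL_3(J,t,\frs')$ is again $3$. Indeed, $\frs'$ commutes with the standard triple, and it acts with height at most $1$ on $J$ and at most $2$ on $D_{J,J}$. Also $Z\cong V(3)\oplus(V(1)\otimes\ker t)$. So under the two commuting triples only modules $V(a)\otimes V(b)$ with $a+b\le3$ occur, and the Clebsch-Gordan formula is valid for these.

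\section{Simple Lie algebras of height three and four}\label{se:simpleLie}

In this section $\cL=\cL\subo\oplus M$ is a simple Lie algebra with a $\bZ_2$-grading and an $\frsl_2$-triple $(E,H,F)$ in $\cL\subo$. We assume that $\cL$ has height $n\in\{3,4\}$, and that $\cL\subo$ is a sum of copies of $V(0)$ and $V(2)$.

Put $W=\cL_n\subseteq M$ and $\frl=[\cL_n,\cL_{-n}]$, an ideal of $\cL_0$. The centroid $\bK$ of $\cL$ is a field that preserves $W$, so it commutes with the parity automorphism. We take it as ground field. By a theorem of Tits (the case $T=0$ of \cite[Theorem 2.2]{EO}), $\cL\subo=(\frsl_2\otimes J)\oplus\frd$ for a unital Jordan algebra $J$. Here $\frd$ is the centralizer of the triple, and \eqref{eq:TKK} holds with elements $D_{a,b}\in\frd$ that induce the inner derivations of $J$. In particular
\[
[[E_a,F_b],E_a]=2E_{U_ab},\qquad\text{where } U_ab=2a(ab)-a^2b.
\]
An element $a$ with $U_a=0$ is an \emph{absolute zero divisor}. Such elements lie in the Jacobson radical, so a simple unital Jordan algebra has no nonzero ones \cite[Part III]{McC}.

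The components of $M$ of even degree commute with those of odd degree, since $\cL\subo$ has only even degrees. If $M$ is the direct sum of two commuting $\cL\subo$-submodules $M'$ and $M''$, then $M'+[M',M']$ is an ideal. So all the degrees in $M$ have the parity of $n$.

By the Poincar\'e-Birkhoff-Witt theorem, $\cL=\cU(\cL_{<0})W'$ for any nonzero $\cL_0$-submodule $W'$ of $W$. Hence $W$ is irreducible under $\cL_0$, and even under $\cL_0\cap\cL\subo$, as $[M_0,W]=0$. Moreover,
\begin{equation}\label{eq:down}
\cL_j=\textstyle\sum_{i>0}[\cL_{-i},\cL_{j+i}]\quad(j<n),\qquad\text{and so}\quad E_J=[W,M_{2-n}].
\end{equation}
For the same reason, a homogeneous element of degree less than $n$ annihilated by $\cL_{>0}$ is zero. Finally, $\cL$ is the quotient of $\cU(\cL)\otimes_{\cU(\cL_{\ge0})}W$ by the largest graded submodule meeting $W$ trivially. So any $\cL_0$-endomorphism of $W$ extends to an element of the centroid:
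\begin{equation}\label{eq:Schur}
\End_{\cL_0}(W)=\bK.
\end{equation}

\begin{lemma}\label{le:generate}
$M=\cU(F_J)W$, $E_J=[\frl,E_J]$, and $\cL_0\cap\cL\subo=[E_J,F_J]+\frl$.
\end{lemma}
\begin{proof}
The $\cL\subo$-submodule $M'=\cU(F_J)W$ contains $\cL_{\pm n}$. For $n=4$, \eqref{eq:down} gives $M_2=F_JW$, hence $M_{-2}=E_J\cL_{-4}$ by means of $\theta_0$, and $M_0=F_JM_2+E_JM_{-2}$. So $M=M'$.

Let $n=3$, and suppose that $N=M/M'=N_{-1}\oplus N_1$ is not zero. Then $I=\{a\in J:E_aN=0\}$ is a proper ideal. Choose a maximal ideal $\frm\supseteq I$ of $J$. By the Jacobi identity, $\frl N=0$. Fix $x\in W$, and for $s\in\cL_{-1}$ write $R_s=[x,s]=E_{a(s)}$. With congruences taken modulo $M'$, we have $R_ss'\equiv R_{s'}s$.

Let $b=F_c$ and $\partial=[\,.\,,s]$. Then $\partial x=R_s$, $\partial^2x=R_ss$, $\partial b\in\cL_{-3}$, and
\[
\partial[x,b]\in[R_s,b]+\frl,\qquad \partial^2[x,b]\equiv[R_ss,b].
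\]
Applying $\partial^3$ to $[[x,b],x]\in\cL_4=0$, we get
\[
0\equiv3[[R_ss,b],R_s]+3[[R_s,b],R_ss]\equiv6R_sbR_ss.
\]
Put $u=bR_ss\in\cL_{-1}$. Linearizing $R_sbR_ss\equiv0$ in $s$ shows that $R_u=-2R_sbR_s$ on $N_{-1}$. Hence
\begin{equation}\label{eq:au}
R_uu\equiv0\qquad\text{and}\qquad a(u)+2U_{a(s)}c\in I.
\end{equation}
Suppose first that $R_ss\equiv0$. Then $u\equiv0$, so $a(u)\in I$, for any $c$. Thus $a(s)$ is an absolute zero divisor modulo $\frm$, and $a(s)\in\frm$. For arbitrary $s$, this conclusion applies to $u$ by \eqref{eq:au}. So $U_{a(s)}J\subseteq\frm$, and again $a(s)\in\frm$. By \eqref{eq:down} these elements span $J$ as $x$ and $s$ vary, a contradiction. Therefore $M=M'$.

In both cases $M_{n-2}=F_JW$ and $M_{2-n}=E_J\cL_{-n}$. The other two assertions now follow from \eqref{eq:down} and the Jacobi identity.
\end{proof}

\begin{lemma}\label{le:lW}
$[\frl,W]=W$.
\end{lemma}
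\begin{proof}
Otherwise $\frl$ annihilates $W$ and $\theta_0(W)$, so it is abelian. Let $x,x'\in\cL_n$ and $y,y'\in\cL_{-n}$. On $E_J$ we have $\ad x=0$ and $\ad y\,\ad y'=0$. Hence, as operators on $E_J$,
\[
[x,y][x',y']=xyx'y'=-x[x',y]y'=-[x',y][x,y'].
\]
This product is therefore zero if $x=x'$ or $y=y'$. So $h=[x,y]$ satisfies $h^2=0$ and $hdh=h[d,h]=0$ on $E_J$, for any $d\in[E_J,F_J]$. Likewise $h^2=0$ on $F_J$. For $p\in E_J$ and $b\in F_J$ we get $2[hp,hb]=[h,[h,[p,b]]]=0$, and then
\[
0=h[[p,b],hp]=[[hp,b],hp]+[[hp,hb],p]=[[hp,b],hp].
\]
Since $E_J=[\frl,E_J]$, the algebra $J$ is spanned by absolute zero divisors. The same then holds for its simple quotients, which is impossible.
\end{proof}

For $x,y,z\in W$ put
\[
P(x,y)=[x,F^ny],\qquad xyz=L(x,y)z=[P(x,y),z].
\]
The elements $P(x,y)$ span $\frl$, and $xyz=zyx$. Let $\rho(a)$ be the action of $H_a$ on $W$. On $W$, the map $\theta_0$ is a nonzero multiple of $F^n$. It is $1$ on $\frd$ and $-1$ on $H_J$. It follows that
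\begin{equation}\label{eq:thetaP}
\theta_0\bigl(P(x,y)\bigr)=(-1)^{n+1}P(y,x),
\end{equation}
that $\frd$ acts by derivations of the triple product, and that
\begin{equation}\label{eq:k}
k(xyz)=(kx)yz-x(ky)z+xy(kz)\qquad\text{for }k\in\rho(J).
\end{equation}
The subalgebra $[E_J,F_J]$ is generated by $H_J$. So, by Lemma \ref{le:generate} and \eqref{eq:Schur}, \emph{an operator on $W$ that commutes with $\rho(J)$ and $L(W,W)$ is a scalar.}

\begin{proposition}\label{pr:W4}
If $n=4$, then $\dim W=1$.
\end{proposition}
\begin{proof}
By \eqref{eq:thetaP}, $P(x,y)-P(y,x)\in\frd$. This element annihilates $F^2W$, since $[\cL_{\pm4},M_0]=0$, and so it annihilates $W$. Thus $xyz$ is totally symmetric, and $L(x,y)\in\rho(J)$. Exchanging $x$ and $y$ in \eqref{eq:k} and adding, we find $k(xyz)=xy(kz)$. Hence all the $L(x,y)$ are scalars. One of them is nonzero by Lemma \ref{le:lW}, and $L(x,y)z=L(z,y)x$.
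\end{proof}

\begin{proposition}\label{pr:W3}
If $n=3$, there is a nonzero alternating bilinear form on $W$ such that $xyz=(x\vert y)z+(z\vert y)x$.
\end{proposition}
\begin{proof}
Put $S_x=L(x,x)$, $S(x,y)=L(x,y)+L(y,x)$ and $\Delta(x,y)=L(x,y)-L(y,x)$, and let $\cS$ be the span of the $S_x$. By \eqref{eq:thetaP}, $\cS$ consists of derivations and $\Delta(x,y)\in\rho(J)$. Hence
\begin{equation}\label{eq:FK}
[L(u,v),L(x,y)]=L(uvx,y)+L(x,vuy).
\end{equation}
Applying $F$ twice to $[x,Fx]=0$ gives $[x,F^2x]=0$ and $P(x,x)=-[Fx,F^2x]$. So $xxx=0$, and by linearization
\begin{equation}\label{eq:S}
S(x,y)z=-xzy,\qquad S(x,y)x=-S_xy,\qquad xyx=-2S_xy.
\end{equation}
Let $k\in\rho(J)$, and write $k\circ s=ks+sk$. We have
\begin{equation}\label{eq:ids}
\begin{gathered}
S_x^2=0,\qquad S_xkx=0,\\
k\circ S_x=S(kx,x),\qquad L(x,S_ux)=-L(S_xu,u).
\end{gathered}
\end{equation}
Indeed, applying $L(z,x)$ and $k$ to $xxx=0$ gives $6S_x^2z=0$ and $4S_xkx=0$. The third identity is \eqref{eq:k} for $xyx$. The fourth is \eqref{eq:FK} for $[L(x,u),L(x,u)]$.

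For $s\in\cS$ define
\[
\Omega(s,S_x)=sS_x-L(sx,x)\in\End(W).
\]
The last identity in \eqref{eq:ids} shows that $\Omega(S_u,S_x)$ is symmetric in $u$ and $x$. So $\Omega$ is a well defined symmetric bilinear map on $\cS\times\cS$.

\smallskip
\emph{The values of $\Omega$ are scalars.} Using $S_xk=S(kx,x)-kS_x$ and \eqref{eq:k},
\[
[k,\Omega(s,S_x)]=(k\circ s)S_x-sS(kx,x)-L(ksx,x)+L(sx,kx).
\]
That is, $[k,\Omega(s,s')]=\Omega(k\circ s,s')-\Omega(s,k\circ s')$. One side is symmetric in $s,s'$ and the other is skew symmetric, so
\begin{equation}\label{eq:Omegak}
[k,\Omega(s,s')]=0,\qquad\Omega(k\circ s,s')=\Omega(s,k\circ s').
\end{equation}
Linearizing $\Omega(S_u,S_u)=0$ gives $\Omega(S_u,S(u,x))=0$ and $\Omega(S(u,v),S(u,x))=-\Omega(S_u,S(v,x))$. For $v=ku$, the left side of the last equation is $\Omega(S_u,S(ku,x))$, by \eqref{eq:Omegak}. Hence
\begin{equation}\label{eq:Omegaku}
\Omega(S_u,S(ku,x))=0.
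\end{equation}
Since $\cS$ acts by derivations, we may put
\[
B(s,s',s'')=[s,\Omega(s',s'')]=\Omega([s,s'],s'')+\Omega(s',[s,s'']).
\]
Take $s=S(u,w)$ and $k=\Delta(u,w)$. By \eqref{eq:S}, $ku=3su$ and $kx+3sx=-2\Delta(w,x)u$. So \eqref{eq:Omegak} and \eqref{eq:Omegaku} give
\[
\begin{split}
3B(s,S_u,S_x)&=\Omega(k\circ S_u,S_x)+3\Omega(S_u,S(sx,x))\\
&=\Omega\bigl(S_u,S(kx+3sx,x)\bigr)=0.
\end{split}
\]
Linearizing in $u$ in the direction of $w$, we get
\[
2B(S_w,S_u,s'')=-B(S(u,w),S(u,w),s'').
\]
Thus $B$ is symmetric in its first two arguments, and hence totally symmetric. As $B(s,s,s)=0$, it vanishes. So the values of $\Omega$ commute with $\cS$ and $\rho(J)$, and they are scalars.

Now $S_xsx=-\Omega(s,S_x)x$ for $s\in\cS$, and $S_xkx=0$. Therefore
\begin{equation}\label{eq:SLx}
S_xL(W,W)x\subseteq\Omega(\cS,S_x)x\subseteq\bK x.
\end{equation}

\smallskip
\emph{$\Omega$ is not zero.} Otherwise \eqref{eq:SLx} and \eqref{eq:S} give $S_xS(x,u)=0$. Then $2S_xS_u=-S(x,u)^2$, so $\cS$ is commutative, and
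\[
S_uS_xz=L(S_ux,x)z=-S(S_ux,z)x=S(x,S_uz)x=-S_xS_uz.
\]
So $\cS\cS=0$, whereas $\cS W=WWW=W$ by Lemma \ref{le:lW}.

\smallskip
\emph{Conclusion.} By \eqref{eq:ids},
\[
\Omega(S_x,S_u)z=L(S_uz,x)x+L(z,S_ux)x.
\]
Hence if $\Omega(S_x,\cS)\ne0$, then $W=L(W,W)x$, and $S_xW\subseteq\bK x$ by \eqref{eq:SLx}. Let $x_0$ be such an element and let $x$ be arbitrary. Then $x+\lambda x_0$ is such an element for all but at most two values of $\lambda$. The polynomial $(S_{x+\lambda x_0}z)\wedge(x+\lambda x_0)$ has degree at most $2$ in $\lambda$ and at least three roots. So $S_xz\in\bK x$ for all $x,z$. As $S_xz$ is quadratic in $x$, it equals $(z\vert x)x$ for a bilinear form, which is alternating because $S_xx=0$. Now use \eqref{eq:S}.
\end{proof}

These results lead to a converse of the constructions in Section \ref{se:models}.

\begin{theorem}\label{th:Lie}
Over its centroid, the algebra $\cL$, with its triple and its $\bZ_2$-grading, is isomorphic to
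\begin{enumerate}
\item[(i)] some $\cL_4(J,t,\mu)$ with its standard triple, if $n=4$;
\item[(ii)] some $\cL_3(J',t,\frs')$, graded by the parity of the degree, if $n=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $x\in\cL_n$, $y\in\cL_{-n}$ and $h=[x,y]$, and assume $[h,x]=2x$. Then \emph{$h$ acts as an idempotent on $E_J$}, because there $h^2=xyxy=-xhy=(2-h)h$.

If $n=4$, write $W=\bK z$ and $zzz=2\mu z\ne0$, and put $(z\vert z)=\mu$. The idempotent $\mu^{-1}P(z,z)$ is onto $E_J$ by Lemma \ref{le:generate}, so it is the identity there.

If $n=3$, assume for the moment that
\begin{equation}\label{eq:reduced}
\dim W=2\qquad\text{and}\qquad P(x,y)-P(y,x)=(x\vert y)H.
\end{equation}
When $(x\vert y)=1$, the elements $P(x,y)$ and $-P(y,x)$ act on $E_J$ as idempotents with sum $2$. So both act as the identity.

In both cases $P(x,y)$ acts as the scalar $(x\vert y)$ on $E_J$ and, by \eqref{eq:thetaP}, as $-(x\vert y)$ on $F_J$. In particular $F_ax\ne0$ whenever $a\ne0$ and $0\ne x\in W$. The element $P(x,y)-\frac12(x\vert y)H$ centralizes $E_J+F_J$. It acts on $W$ as $0$ if $n=4$, and as $-\frac12\gamma_{x,y}$ if $n=3$. By Lemma \ref{le:generate}, an even element centralizing $F_J$ and $W$ centralizes $M$, so it is zero. Hence the elements just considered span a subalgebra that we may identify with $\frsl(W)$, which is zero for $n=4$.

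It follows that $[E_J,F_J]$ acts on $W$ by scalars. So $\rho=t$ is an associative linear form with $t(1)=n$, and $D_{J,J}$ annihilates $W$. Thus $D_{J,J}$ acts faithfully on $J$, and $\cL\subo=\frk(J)\oplus\frsl(W)$.

Suppose $t(aJ)=0$. If $n=3$, then $E_a$ is annihilated by $\cL_1=F_JW$, and so by $\cL_{>0}$. If $n=4$, then $F_az$ is annihilated by $\cL_{>0}$. Either way $a=0$, so $t$ is nondegenerate. For $0\ne x\in W$ we have $E^nF_a^nx\in\bK x$, and $E^n$ is injective on $\cL_{-n}$. So $F_a^nx=\lambda F^nx$ for a scalar $\lambda$. Lemma \ref{le:CH} gives $r(a)=\lambda1$, and applying $t$ we find $\lambda=\sigma_n(a)$. Hence $(J,t)$ has degree $n$.

No nonzero $m\in M_j$ with $j<n$ is annihilated by $E_J$. For $j<0$ this is because $E$ is injective on $M_j$, and for $j=n-2$ because $t$ is nondegenerate. For $j=0$ such an $m$ would be annihilated by $F$, hence by $F_J$, and also by $W$, so it would be central. Therefore $M\cong Z\otimes W$. The bracket on $M$ agrees with that of Section \ref{se:models} on $M_n\times M_{-n}$, and hence everywhere, by Lemma \ref{le:Z}. This proves (i), and it proves (ii), with $\frs'=0$, under \eqref{eq:reduced}.

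\smallskip
Now let $n=3$ in general, and choose $x,y\in W$ with $(x\vert y)=1$. Put $h_1=P(x,y)$ and $h_2=-P(y,x)$. By \eqref{eq:thetaP}, $h_1-h_2\in\frd$ and $h_1+h_2=H_c$ for some $c\in J$. Hence $h_1E=h_2E=E_c$. Since the $h_i$ are idempotent on $E_J$, we get $2E_{c^2}=(h_1+h_2)E_c=2E_c$. So $c$ is an idempotent, and the subalgebras $\frsl_2\otimes c$ and $\frs'=\frsl_2\otimes(1-c)$ commute.

By Lemma \ref{le:sl2}, $\cL$ is a sum of modules $V(a)\otimes V(b)$ for them. Here $a+b\le3$, since any product of four elements of $E_J$ acts as zero. The space $W$ is spanned by the top vectors of the summands with $a+b=3$, and $\rho(c)$ acts on such a vector as $a$. By Proposition \ref{pr:W3},
\[
\rho(c)w=2w+(w\vert y)x-(w\vert x)y.
\]
So $\rho(c)$ is $3$ on $\bK x+\bK y$ and $2$ on its orthogonal complement. Hence $\cL$ has height $3$ relative to $\frsl_2\otimes c$, with top component $\bK x+\bK y$, and $\frs'$ annihilates this plane. In particular $F_c^3=F^3$ on it.

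Thus the triple $(E_c,H_c,F_c)$, with the $\bZ_2$-grading by the parity of its degrees, satisfies the hypotheses of this section and \eqref{eq:reduced}. So $\cL=\cL_3(J',t)$, with this triple as the standard one. The centralizer of the standard triple and of the top component is $D_{J',J'}$, so it contains $\frs'$. Finally $\frs'$ is admissible, because $a=2$ forces $b\le1$.
\end{proof}

\section{Simple dicyclic ternary algebras}\label{se:main}

An \emph{ideal} of a dicyclic ternary algebra $A$ is a subspace, invariant under $x\mapsto\bar x$, that contains every binary or ternary product with a factor in it. The algebra is \emph{simple} if some product is nonzero and its only ideals are $0$ and $A$. An ideal $I$ of $A$ gives the $\bZ_3$-graded $\theta$-invariant ideal
\[
I+\theta(I)+[I,\theta(A)]+[A,\theta(I)]
\]
of $\frg(A)$. Conversely, a graded $\theta$-invariant ideal of $\frg(A)$ meets $A$ in an ideal, and it is zero or everything if this intersection is. So an algebra $A$ with an even unit is simple if and only if $\frg(A)$ has no proper nonzero graded $\theta$-invariant ideals.

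Let $\frg$ be a Lie algebra with an $\frsl_2$-triple of height at most $4$, and let $\psi$ be an automorphism that fixes the triple, with $\psi^4=1$. The degrees modulo $3$ and $\theta=\theta_0\psi$ make $\frg$ a dicyclic Lie algebra. Its ternary algebra is
\[
A(\frg,\psi)=\frg_{-2}\oplus\frg_1\oplus\frg_4,
\]
with distinguished element $e=F$.

Three instances are needed. In them $\bK$ is a field extension of $\bF$, $(J,t)$ is a Jordan algebra over $\bK$ of the appropriate degree, and $\bL$ is a quadratic \'etale $\bK$-algebra with conjugation $\lambda\mapsto\tilde\lambda$.

\begin{description}
\item[Type I] $\frg=\cL_3(J,t,\frs')$. Let $\alpha$ be an automorphism of $(J,t)$ that commutes with $\frs'$, with $\alpha^2=1$. It acts on $\frk(J)$, and on $Z$ fixing $z$. Then $\psi$ is $\alpha$ on $\frk(J)$, the identity on $\frsl(W)$, and $\pm\alpha\otimes1$ on $Z\otimes W$.
\smallskip
\item[Type II] $\frg=\cL_3(J,t,\frs')\otimes_\bK\bL$, and $\psi(X\otimes\lambda)=X\otimes\tilde\lambda$.
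\smallskip
\item[Type III] $\frg=(\frk(J)\oplus Z)\otimes_\bK\bL$, with the bracket of $\cL_4(J\otimes\bL,t,\mu)$. Here $\mu,\nu\in\bL^\times$ satisfy $\nu\tilde\nu=-1$ and $\nu^2\mu=\tilde\mu$. The map $\psi$ sends $X\otimes\lambda$ to $X\otimes\tilde\lambda$ for $X\in\frk(J)$, and to $X\otimes\nu\tilde\lambda$ for $X\in Z$.
\end{description}
Type III exists for any $(J,t)$ of degree $4$: take $\bL=\bK\times\bK$, $\nu=(1,-1)$ and $\mu=1$.

\begin{theorem}\label{th:main}
Let $A$ be a simple dicyclic ternary algebra with an even unit $e$. Then exactly one of the following holds:
\begin{enumerate}
\item[(i)] $\frg(A)$ is $BC_1$-graded of type $C_1$ with grading subalgebra $\frs(e)$;
\item[(ii)] $\frg(A)$ has height $3$, and $(A,e)$ is of Type I or II up to isomorphism;
\item[(iii)] $\frg(A)$ has height $4$, and $(A,e)$ is of Type III up to isomorphism.
\end{enumerate}
Conversely, the algebras of Types I, II and III are simple, and $F$ is an even unit in them.
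\end{theorem}
\begin{proof}
In the three types $\frg$ has no proper nonzero $\theta$-invariant ideals. Hence $\frg=\frg(A)$ and $A$ is simple. Also $A_0\subseteq\frg_{-2}$, which gives \textbf{(U1)}. This proves the converse.

Let $A$ be simple, $\frg=\frg(A)$ and $M=\frg\subuno$. If $M=0$, then (i) holds by Lemma \ref{le:even}. Otherwise $\frg=M+[M,M]$, so $\frg$ has height $n\le4$ by Theorem \ref{th:four}. Assume $n\ge3$. The $\bZ$-grading is compatible with the $\bZ_6$-grading, and every ideal is $\bZ$-graded.

The ideal generated by $E$ is $\frg$, so there is a maximal proper $\bZ_6$-graded ideal $\frm$, and $\frm\cap\theta(\frm)=0$. Hence $\frg=\cL$ or $\frg=\cL\oplus\theta(\cL)$, where $\cL$ is a $\bZ_6$-graded ideal with no proper nonzero graded ideals. It has height $n$ relative to the projection of $\frs(e)$.

Grade $\cL$ by the difference $r\in\bZ_3$ between the $\bZ_3$-degree and the degree. Then $r=0$ on $\cL\subo$. Let $M^0$, $M^+$, $M^-$ be the components of $\cL\subuno$. Since $[M^0,M^\pm]=0$, either $M^0=0$ or $M^+=M^-=0$.

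Suppose $M^0=0$. Then $[M^\pm,M^\pm]=0$, so $\cL=M^-\oplus\cL\subo\oplus M^+$ is a second $\bZ$-grading. The leading components, for this grading, of the elements of a nonzero ideal span a $\bZ_6$-graded ideal. So they span $\cL$, and the ideal itself is $\cL$. Thus $\cL$ is simple, and Section \ref{se:simpleLie} applies. The irreducible module $\cL_n$ lies in $M^+$ or in $M^-$, and then so does $\cL\subuno$, by Lemma \ref{le:generate}. This makes $\cL\subuno$ an abelian ideal, a contradiction.

Hence the $\bZ_3$-degree is the degree modulo $3$, on $\cL$ and so on $\frg$. By Lemma \ref{le:gradedsimple}, $\cL$ is simple. Moreover $A=A(\frg,\psi)$ with $\psi=\theta_0^{-1}\theta$. The degrees in $M$ have the parity of $n$, so $\psi^2=1$ if $n=3$, and $\psi^2=\theta^2$ if $n=4$. The centroid $\bL$ of $\frg$ is a field, or a product of two fields exchanged by $\psi$. As $\psi^2$ is $\bL$-linear, the elements of $\bL$ commuting with $\psi$ form a field $\bK$, and either $\bL=\bK$ or $\bL$ is quadratic \'etale over $\bK$.

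Let $n=3$ and $\bL=\bK$. Then $\psi$ is an involutive isometry of the form in Proposition \ref{pr:W3}. Its eigenspaces are orthogonal, so the elements $x,y$ in the last part of the proof of Theorem \ref{th:Lie} may be chosen in one of them. Then $\psi$ fixes $H_c$, and with it the standard triple and $\frs'$. So it induces an automorphism $\alpha$ of the Jordan algebra of degree $3$, commuting with $\frs'$, and it is $\pm1$ on $\bK x+\bK y$. These data determine $\psi$, and we get Type I.

If $n=3$ and $\bL\ne\bK$, then $\frg=\frg^\psi\otimes_\bK\bL$ by Galois descent. The fixed subalgebra $\frg^\psi$ is central simple over $\bK$ and contains $\frs(e)$. Theorem \ref{th:Lie} gives Type II.

If $n=4$, apply Theorem \ref{th:Lie} to each simple ideal of $\frg$. Then $\frg_4=\bL z$ and $[z,F^4z]=\frac12\mu H$ with $\mu\in\bL^\times$. Write $\psi(z)=\nu z$, and let $\lambda\mapsto\tilde\lambda$ be the action of $\psi$ on $\bL$. Then $\nu^2\mu=\tilde\mu$, and $\psi^2(z)=-z$ gives $\nu\tilde\nu=-1$. These equations are incompatible if $\bL=\bK$. So $\bL\ne\bK$, and Galois descent applied to the Jordan algebra gives Type III.
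\end{proof}

\begin{corollary}\label{co:BC1}
If $A$ is a simple dicyclic ternary algebra with an even unit, then $\frg(A)$ is $BC_1$-graded of type $C_1$.
\end{corollary}
\begin{proof}
In $\cL_3(J,t)$ take $X=z\otimes x$ and $Y=z'\otimes y$, with $(x\vert y)=1$. In Type III take $X=z$ and $Y=\mu^{-1}z'$. Then $(X,[X,Y],Y)$ is an $\frsl_2$-triple, and $(\ad X)^3=(\ad Y)^3=0$ by degrees. Apply Lemma \ref{le:sl2}.
\end{proof}

\begin{corollary}
The simple algebras with an element $e\ne0$ that satisfies \textup{\textbf{(U1)}} and \textup{\textbf{(U2)}}, but not \textup{\textbf{(U3)}}, are exactly those of Types I and II.
\end{corollary}
\begin{proof}
In height $2$, \textbf{(U2)} forces $A_1\subseteq\frg_1$, so $EA_1=0$ and \textbf{(U3)} holds. In Types I and II we have $A_1=\frg_1$ and $\{A_1,e,e\}=F\frg_3\ne0$. In Type III, $H$ has the eigenvalue $-2$ on $A_1$.
\end{proof}

\begin{remark}\label{re:sharp}
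Type III shows that the bound in Theorem \ref{th:four} is attained.

Simplicity is needed in Corollary \ref{co:BC1}, even if \textbf{(U2)} holds. For $\frg=\frsl_2\ltimes V(3)$, the two-dimensional algebra $A=A(\frg,1)$ satisfies \textbf{(U1)} and \textbf{(U2)}, and $\frg(A)=\frg$. But any copy of $\frsl_2$ in $\frg$ acts irreducibly on $V(3)$.

Nor can \textbf{(U1)} be relaxed to $\{e,e,e\}=-2e$. In characteristic $0$, take the Witt algebra, with basis $\{d_i:i\in\bZ\}$ and $[d_i,d_j]=(j-i)d_{i+j}$. Grade it by $i$ modulo $3$ and put $\theta(d_i)=(-1)^{i+1}d_{-i}$. Its ternary algebra is simple, and $e=d_1$ satisfies $\{e,e,e\}=-2e$. However, the Witt algebra has no nonzero ad-nilpotent element, as one sees from leading terms.
\end{remark}

\section{Algebraically closed fields}\label{se:closed}

Assume now that $\bK$ is algebraically closed. For a space $U$ with a nondegenerate symmetric bilinear form, let $J(U)=\bK1\oplus U$ be the associated Jordan algebra. For a composition algebra $C$, let $H_d(C)$ be the algebra of hermitian $d\times d$ matrices.

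By the classical structure theory \cite{Jac68,McC}, a unital Jordan algebra over $\bK$ that is algebraic of bounded degree and has no nonzero nil ideals is a finite direct sum of simple ideals. Each of them is $\bK$, or $J(U)$ with $\dim U\ge2$, or $H_d(C)$ with $d\ge3$ and $C$ associative if $d>3$. Their ranks are $1$, $2$ and $d$, and on each of them the associative linear forms are the multiples of the generic trace.

\begin{lemma}\label{le:structure}
The Jordan algebras of degree $n$ are the pairs $\bigl(\bigoplus J_i,\sum m_it_i\bigr)$, where $J_i$ is one of these simple algebras, of rank $d_i$ and with generic trace $t_i$, and the $m_i$ are positive integers with $\sum m_id_i=n$.
\end{lemma}
\begin{proof}
These pairs have degree $n$. Conversely, let $(J,t)$ have degree $n$ and let $a$ be nilpotent. By induction on the nilpotency index we may assume $t(a^j)=0$ for $j\ge2$. The Cayley-Hamilton equation then gives $0=\sigma_n(a)=t(a)^n/n!$. So $t$ vanishes on nilpotent elements, and $J$ has no nonzero nil ideals.

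Write $1=\sum c_j$ with primitive orthogonal idempotents, and take $a=\sum\lambda_jc_j$ with distinct $\lambda_j$. The $\lambda_j$ are among the $n$ roots of $\sum(-1)^k\sigma_k(a)X^{n-k}$. For $0\le k\le n$, the $k$th power sum of these roots is $\sum t(c_j)\lambda_j^k$. By the Vandermonde determinant there are no other roots, and $t(c_j)$ is the multiplicity of $\lambda_j$.
\end{proof}

Let us allow $\dim U\le1$, and give $J(U)$ the trace $t(\lambda1+u)=2\lambda$. Then the algebras of degree $3$ are $\bK$, $\bK\oplus J(U)$ and $H_3(C)$. Those of degree $4$ are $\bK\oplus J'$ with $J'$ of degree $3$, $J(U)\oplus J(U')$, $J(U)$ with its trace doubled, and $H_4(C)$.

\begin{proposition}
Up to isomorphism, the nonzero admissible triples for Jordan algebras of degree $3$ are the following:
\begin{enumerate}
\item[(i)] $J=\bK\oplus J(U)$ with $U=(V(1)\otimes W')\perp U'$, where $W'\ne0$ is a finite-dimensional symplectic space and $\frs'$ acts on the factor $V(1)$;
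\item[(ii)] $J=H_3(C)$ with $\dim C=4$ or $8$, and $\frs'$ is the triple of a long root of $D_{J,J}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The inner derivations of $\bK\oplus J(U)$ are skew operators of finite rank on $U$, and they include all the skew operators supported on a finite-dimensional nondegenerate subspace. The isotypic decomposition of $U$ then gives (i).

Let $J=H_3(C)$. By Lemma \ref{le:SL2}, $\frs'$ gives a cocharacter of $\Aut J$, which may be assumed dominant. It takes the values $0,\pm1$ on the weights of $J$, and the value $2$ on some root. If $\dim C\le2$, every root is a weight of $J$, so this is impossible. If $\dim C=4$ or $8$, the type is $C_3$ or $F_4$, and the nonzero weights of $J$ are the short roots. The highest of them is $\alpha_1+2\alpha_2+\alpha_3$ or $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ respectively. The third fundamental coweight of $C_3$ takes the value $2$ on no root. This leaves only the first fundamental coweight, which is the coroot of the highest root, and its triple is admissible.
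\end{proof}

\begin{remark}
We have $Z\cong V(3)\oplus(V(1)\otimes\ker t)$. Regrouping summands accordingly, $\cL_3(J,t)$ takes the familiar shape $\frg_2\oplus(\bK^7\otimes\ker t)\oplus D_{J,J}$ of the Tits construction \cite{Tits}. This has not been used above, but it gives names to the algebras $\frg=\cL_3(J,t,\frs')$ behind Types I and II:
\[
\begin{array}{c|c|c|c}
J&\frs'&\frg&\dim\frg_3\\ \hline
\bK&0&G_2&2\\
\bK\oplus J(U)&0&\text{orthogonal}&2\\
H_3(C)&0&F_4,\ E_6,\ E_7,\ E_8&2\\
\bK\oplus J(U)&\ne0&\text{orthogonal}&2+\dim W'\\
H_3(C),\ \dim C=4,8&\ne0&E_7,\ E_8&6,\ 8
\end{array}
\]
In Type I the last column is the dimension of $\{A_1,e,e\}$, which measures the failure of \textbf{(U3)}. It is always finite. The smallest example has $\dim A=3$ and $\frg(A)$ of type $G_2$.
\end{remark}

\end{document}
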